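# Triangulations made of the arcs of a flip geodesic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pournin and Wang proved that if the three sides of a triangle appear along a geodesic in the flip-graph of a convex polygon, then so does the triangle. We generalize this to all marked surfaces, orientable or not. If every arc of a triangulation U appears along a geodesic, then every triangle of U appears, and commuting flips turns the geodesic into one through U. The three sides alone suffice for any triangle with a separating or boundary side, hence for every triangle of an annulus, a Möbius band or a once-punctured disc. The metric part of the theorem holds in every skew-symmetrizable cluster algebra.

## 1. Introduction

A *marked surface* Σ is a compact connected surface, orientable or not, with finitely many marked points, at least one on each boundary component. Interior marked points are *punctures*. We assume that Σ can be triangulated with the marked points as vertices. A *triangle* is a face of some triangulation.

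The *flip-graph* has the triangulations as vertices, and two are adjacent when they differ by one arc. Its distance is denoted by d. An arc or a triangle *appears* along a path if it belongs to a triangulation on that path. Boundary segments always appear.

Two consecutive flips whose quadrilaterals have disjoint interiors can be performed in the opposite order. Paths related by a sequence of such exchanges are *commutation equivalent*.

### Known results

An arc common to both ends of a geodesic is never flipped along it. This is due to Sleator, Tarjan and Thurston [STT] for convex polygons, and to Disarlo and Parlier [DP] for orientable surfaces (see also [BZ]). For cluster algebras it is the non-leaving-face property [CP, Wi, FGL].

For arcs that appear at different times, the strongest result I know is the following.

**Theorem (Pournin–Wang [PW1, Theorems 1.1 and 1.2]).** *In a convex polygon, if the three sides of a triangle appear along a geodesic, then the triangle appears. Moreover, the 3-dimensional simplicial complex with one tetrahedron for each flip of the geodesic is flag.*

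A conditional version for simple Euclidean polygons is given in [PW2, Section 3]. Doyle, Ellison and Wang [DEW] proved flagness for taut fillings of a triangulated 2-sphere. All of these results concern a disc or a ball. The proof in [PW1] uses the fact that each side of the triangle cuts off its own piece of the polygon.

### New results

**Theorem A.** *Let T₀, …, T_k be a path in the flip-graph of any marked surface. Let U be a triangulation each of whose arcs appears along the path. Then*

(a) *d(T₀,U) + d(U,T_k) ≤ k.*

*If the path is a geodesic, then also*

(b) *every triangle of U appears along it;*

(c) *it is commutation equivalent to a geodesic through U.*

Part (b) contains the triangle theorem of Pournin and Wang. Indeed, in a polygon, triangulate the piece beyond each side of the triangle as it is at some time when that side is present. This gives a triangulation U all of whose arcs appear. To my knowledge, (a) and (c) have not been stated before even for polygons.

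**Corollary B.** *Two geodesics with the same endpoints are commutation equivalent if and only if the same arcs appear along them.*

For many triangles, no completion U needs to be given.

**Theorem C.** *Let τ be a triangle of any marked surface, and suppose one of its sides is a separating arc or a boundary segment. If the sides of τ appear along a geodesic, then τ appears.*

Both assertions behind the flagness theorem therefore hold on three more families of surfaces.

**Corollary D.** *Let Σ be a disc with at most one puncture, or an unpunctured annulus or Möbius band, with any number of boundary marked points. Along a geodesic, every triangle whose sides appear also appears. If the sides and both diagonals of a flip quadrilateral appear, then that quadrilateral is flipped.*

Finally, part (a) does not depend on surfaces.

**Theorem E.** *Let T₀, …, T_k be a path in the exchange graph of a skew-symmetrizable cluster algebra. If every variable of a cluster U belongs to some T_i, then d(T₀,U) + d(U,T_k) ≤ k. In particular, if the path is a geodesic, then U lies on a geodesic with the same endpoints.*

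I do not know whether Theorem C holds when all three sides are non-separating arcs. For such triangles, Theorem A(b) is what is proved here.

The projections below adapt those of [STT] and [DP]. The idea of sharing the flips between a lower and an upper path comes from [PW1]. The new step is to freeze all the arcs of U one at a time, forwards for the lower path and backwards for the upper path. At each step the two frozen sets partition U, and this prevents any flip from being used twice.

## 2. Projections

Remove the marked points and give Σ a complete finite-area hyperbolic metric with geodesic boundary, for instance by gluing ideal triangles without shear. Represent arcs by geodesics. The universal cover H is the convex hull of a set V of points at infinity, the lifts of the marked points. A *chord* is a geodesic joining two points of V.

The deck group G is free, and the stabilizer of a point of V is trivial or parabolic. Hence no nontrivial element preserves a chord or a triangle with vertices in V. Triangulations T of Σ correspond to G-invariant, locally finite tilings T̃ of H by such triangles.

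An arc can be flipped unless it has the same triangle on both sides. In that case the triangle forms a once-punctured monogon or a Möbius band with one marked point. Each of these surfaces has only one triangulation.

Let F be a set of pairwise non-crossing arcs. The lifts of F cut H into closed convex *F-regions*. A lift s on the boundary of a region R is a *wall* of R. Let I_R(s) be the set of points of V strictly beyond s as seen from R. These sets partition the points of V that are not vertices of R.

A *rule* assigns, to each lift uv of an arc of F and each of the two open intervals of V bounded by u and v, a monotone map from that interval to {u,v}. Monotone means that, going from u to v, the points sent to u come first. Rules must be G-equivariant, so they can be chosen freely on one lift of each arc. A rule is *constant* if all its maps are constant. A rule for F is also used for the subsets of F.

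Given a rule, let ρ_R be the map on V that fixes the vertices of R and follows the rule on each I_R(s). It weakly preserves cyclic order. We apply it to chords and triangles vertex by vertex.

**Lemma 1.** *For every triangulation T, the nondegenerate triangles ρ_R(t), where t is a triangle of T̃ and R is an F-region, form the lift of a triangulation P_F(T) containing F.*

*If F ⊂ F′ and F′∖F ⊂ T, then P_{F′}(T) = P_F(T). In particular, P_F(T) = P_∅(T) = T when F ⊂ T.*

*Proof.* A weakly order-preserving map on the vertices of a finite polygon is a composition of contractions of boundary edges. It therefore takes a triangulation to a triangulation of the image polygon, once degenerate triangles are discarded.

Exhaust H by finite polygons made of triangles of T̃. Their images under ρ_R eventually contain any given compact subset of R. So we obtain a locally finite tiling of each region R. These tilings fit together along the walls, and their union is G-invariant.

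For the second statement, let R′ be an F′-region inside an F-region R, and suppose ρ_{R′}(t) is nondegenerate. Then t does not lie entirely beyond a wall of R′. Since t crosses no lift of F′∖F, it has no vertex beyond a wall of that kind. The other walls of R′ are walls of R, so ρ_R(t) = ρ_{R′}(t). Thus one tiling is contained in the other, and they are equal. ∎

A quadrilateral Q *survives* in R if ρ_R is injective on its four vertices.

**Lemma 2.** *Let Q be a lift of the quadrilateral of a flip from T to T′.*

1. *Let Σ′ be a union of components of Σ cut along F. If Q survives in no F-region over Σ′, then P_F(T) and P_F(T′) agree on Σ′. If it survives in exactly one, they differ on Σ′ by one flip.*
2. *If Q survives in R and a chord s misses the interior of R, then at least two vertices of Q lie strictly on R's side of s. In particular, if the flip removes or creates an arc of F, then Q survives in no F-region.*
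3. *Let R and R′ be regions with disjoint interiors, possibly for different sets of arcs. Let s be the wall of R beyond which R′ lies. If Q survives in R′, then Q has two vertices in I_R(s). So if ρ_R is constant on I_R(s), then Q does not survive in both regions.*

*Proof.* (1) The two lifted triangulations differ only in the translates gQ. If gQ does not survive in R, its two triangulations have the same image in R. If it survives, their images are the two triangulations of ρ_R(gQ). When Q survives in exactly one region over Σ′, the surviving pairs (gQ,R) over Σ′ form one G-orbit, so exactly one arc changes.

(2) Consider the closed interval of V on the other side of s. Either it has only two points, or it lies in the closed interval beyond a single wall of R. In both cases ρ_R takes at most two values on it.

(3) Apply (2) to R′ and s. ∎

For a constant rule, P_F therefore sends adjacent triangulations to equal or adjacent ones. Suppose a path loses an arc u and later regains it. Applying P_{\{u\}} to the part in between fixes its ends and, by Lemma 2(2), shortens it. This recovers the usual convexity statement.

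**Lemma 3.** *Along a geodesic, the times at which a given arc is present form an interval. The same then holds for a triangle.*

## 3. Proof of Theorem A

We use a constant rule adapted to U. Choose a cyclic order on the vertices of one lift of each triangle of U, and transport it by G. For each triangle Δ of Ũ and each side s of Δ, send the interval beyond s to the terminal vertex of s in that order. The choices for different triangles of U are independent, so no orientation of Σ is needed.

Let J_Δ(s) be the interval beyond s together with that terminal vertex. For a boundary side it is a single point. The three sets J_Δ(s) partition V.

**Lemma 4.** *If U = F ⊔ F′, no quadrilateral survives both in an F-region and in an F′-region. Consequently, for adjacent T and T′,*

$$d(P_F(T),P_F(T'))+d(P_{F'}(T),P_{F'}(T'))\le 1.\tag{∗}$$

*Proof.* Suppose Q survives in an F-region R and in an F′-region R′. By Lemma 2(3), their interiors meet, so they share a triangle Δ of Ũ. Each side s of Δ is a boundary side, a wall of R or a wall of R′. In every case Q has at most one vertex in J_Δ(s). So Q has at most three vertices, which is absurd. The inequality follows from Lemma 2(1) and 2(3). ∎

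Call the step from T_{i−1} to T_i *flip i*, and let Q_i be a lift of its quadrilateral.

### Part (a)

For u ∈ U, let t_u be the last time at which u is present. For 0 ≤ i ≤ k+1, put

$$F_i=\{u\in U: t_u<i\},\qquad F'_i=U\setminus F_i.$$

For i ≤ k we have F_{i+1}∖F_i ⊂ T_i. By Lemma 1 we may therefore define

$$L_i=P_{F_i}(T_i)=P_{F_{i+1}}(T_i),\qquad M_i=P_{F'_i}(T_i)=P_{F'_{i+1}}(T_i).$$

Since F₀ = ∅ and F_{k+1} = U, we have L₀ = T₀, L_k = U = M₀ and M_k = T_k. Applying (∗) to flip i and the partition F_i ⊔ F′_i gives

$$d(L_{i-1},L_i)+d(M_{i-1},M_i)\le 1.$$

Summing over i proves (a).

From now on the path is a geodesic. Each of these inequalities is then an equality. So, **for every choice of the cyclic orders, each Q_i survives in an F_i-region or in an F′_i-region.**

### Part (b)

Suppose a triangle Δ = abc of Ũ never appears. Let bc be a side whose last time of presence, j, is smallest. Then j < k, since otherwise Δ would belong to T̃_k.

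Flip j+1 removes bc. Lift its quadrilateral to Q = bxcw, where x lies beyond bc as seen from Δ. Since Δ is absent, w ≠ a. After exchanging b and c if necessary, w lies beyond ab.

The chord cw crosses ab, so ab is absent at time j. By the choice of j, its last time is greater than j. Thus bc lifts an arc of F_{j+1}, and ab lifts an arc of F′_{j+1}. Choose the cyclic order of Δ so that the interval beyond ab is sent to b.

By Lemma 2(2), Q survives in no F_{j+1}-region. Let R be the F′_{j+1}-region containing Δ. Then Q does not survive in R, because ρ_R(w) = b.

The points b and c are vertices of R. Also, w lies in I_R(ab) and x does not. So no two vertices of Q lie beyond the same wall of R. By Lemma 2(3), Q survives in no other F′_{j+1}-region. This contradiction proves (b).

### Part (c)

By (b) and Lemma 3, each triangle of Ũ is present during a nonempty interval of time. Consider the triangles of Ũ that meet the interior of Q_i. None is present at both times i−1 and i. So the interval of each one lies either in [0,i−1] or in [i,k].

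Suppose two of these triangles share a chord that meets the interior of Q_i. That chord is not present at both times either, and its interval contains the intervals of both triangles. So the same alternative holds for the two triangles. Since the interior of Q_i is connected, it holds for all of them.

Call flip i *lower* if all these intervals lie in [i,k], and *upper* otherwise. By Lemma 3, a flip that creates an arc of U is lower, and a flip that removes one is upper.

Suppose flip i is upper, flip j is lower, and i < j. Their quadrilaterals have disjoint interiors in Σ. Otherwise some triangle of U would meet both interiors, and its interval would lie in both [0,i−1] and [j,k].

We can therefore commute all the lower flips ahead of all the upper flips, keeping the order within each class. Each arc of U either belongs to T₀ or is created by a lower flip, and no lower flip removes it. So the triangulation reached after the lower flips is U. ∎

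### Proof of Corollary B

Commutation preserves the set of arcs that appear. Conversely, let (T_i) and (T′_i) be geodesics of positive length with the same endpoints and the same arcs. By Theorem A(c) with U = T′₁, we may assume T₁ = T′₁. By Lemma 3, the arc removed by the first flip never returns on either path. The two remaining paths thus have the same arcs, and we conclude by induction on the length. ∎

## 4. Proof of Theorem C

If two sides of τ are the same arc, then τ is present whenever its third side is, by the remark on flippable arcs in Section 2. So assume the sides are distinct. Suppose that all three appear along a geodesic (T_i) and that τ does not. We will shorten the geodesic.

Fix a lift Δ = abc of τ. Write α = bc, β = ca and γ = ab, and use the same letters for their images in Σ. Let A, B and C be the open intervals of V beyond α, β and γ respectively.

### A distinguished flip

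Say that time i has *type a* if T̃_i has a chord from a to A. Define types b and c likewise. The types are mutually exclusive, because the corresponding chords cross.

When α is present, the triangle on Δ's side of α has its apex in B or C. So that time has type b or c. The analogous statements hold for β and γ.

Choose times t_α, t_β, t_γ at which the sides are present, naming the sides so that t_α ≤ t_β ≤ t_γ. Time t_β has type a or c. Reversing the path and exchanging a with c if necessary, we may assume it has type a. Time t_α does not have type a. So there is a q with

$$t_\alpha<q\le\min(t_\beta,t_\gamma)$$

such that time q has type a and time q−1 does not.

Flip q creates a chord ax with x ∈ A, inside a quadrilateral Q = ayxz. The sides ay and az are present at time q−1, so y and z are not in A. We may thus write

$$y\in C\cup\{b\},\qquad z\in B\cup\{c\}.$$

It follows that **ax is the only chord of T̃_q from a to A**. Also (y,z) ≠ (b,c), since τ is absent at time q−1.

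We now drop the condition t_β ≤ t_γ. What remains is symmetric in b and c. The side α is not a boundary segment, since x ∈ A. So, exchanging b and c if necessary, one of the following holds:

- (I) β is a separating arc or a boundary segment;
- (II) α is separating and t_β ≤ t_γ.

Cut Σ along the sides of τ, and let Σ_β be the component across β from τ. It is empty if β is a boundary segment. In both cases α is not a side of Σ_β. In case (I), neither is γ.

### The rule

We use the following rule, ignoring any side that is a boundary segment.

- For γ, send both intervals to b.
- For β, send both intervals to c.
- For α, send A to b. On the other side, send C ∪ {a} to b and B to c.

Only the last map can be nonconstant. We write P_{αγ} for P_{\{α,γ\}}, and so on.

**Claim 1.** *A quadrilateral survives in at most one {α}-region.*

Suppose it survives in distinct regions R and R′. By Lemma 2(3), ρ_R is nonconstant beyond the wall facing R′. After a translation, that wall is bc and R lies on the side of A.

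The region containing Δ has a constant map on A, so by Lemma 2(3) it is not R′. Hence R′ lies beyond β or beyond γ. By Lemma 2(2), the quadrilateral has two vertices in B or two in C. These have the same image under ρ_R, a contradiction.

**Claim 2.** *P_α(T_q) = P_{αγ}(T_q).*

Let R′ be an {α,γ}-region inside an {α}-region R. Let t be a triangle of T̃_q with ρ_{R′}(t) nondegenerate. As in Lemma 1, it suffices to show that ρ_R and ρ_{R′} agree on t.

They can differ only at a vertex v beyond a wall of R′ that lifts γ. After a translation, this wall is ab. By nondegeneracy, t has vertices strictly on both sides of ab. Since t does not cross ax, all its vertices lie in {a} ∪ C ∪ {b} ∪ A.

If R′ contained Δ, then ρ_{R′} would send these vertices into {a,b}. So R′ lies on the side of C, and v ∈ A. Then ρ_{R′}(v) = b. Since R contains Δ, also ρ_R(v) = b.

**Claim 3.** *P_{αβγ}(T_q) and P_{βγ}(T_q) are equal or differ by one flip, and they agree on Σ_β.*

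They agree on Σ_β because α is not a side of Σ_β. Put S = P_{βγ}(T_q).

Let R′ be an {α,β,γ}-region that is not a lift of τ, and let R be the {β,γ}-region containing it. We check that ρ_{R′} = ρ_{R′}∘ρ_R. This is clear except beyond a wall of R′ that lifts α, which we may take to be bc. There ρ_R sends C, a, B to b, a, c respectively. So both sides of the identity send them to b, b, c. It follows that

$$P_{\alpha\beta\gamma}(T_q)=P_{\alpha\beta\gamma}(S).$$

Let R₀ be the {β,γ}-region containing Δ. A chord of S̃ that crosses bc lies in R₀ and joins a to A. Under ρ_{R₀}, the preimage of a is {a}, and the preimage of A is contained in A. So such a chord is the image of ax, and there is at most one.

If there is none, then α ∈ S and P_{αβγ}(S) = S.

Otherwise call this chord ax′, so that abx′ and acx′ are triangles of S̃. They project to different triangles of Σ. If they did not, that triangle would have the arc ax′ as two of its sides, and its third side would equal both β and γ. So we can flip ax′, obtaining a triangulation S′ that contains α, β and γ. By Lemmas 1 and 2, S′ = P_{αβγ}(S′) = P_{αβγ}(S). This proves Claim 3.

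### The new path

Let m = max(t_β,t_γ). For q ≤ i ≤ m, put

$$E_i=\{u\in\{\beta,\gamma\}:t_u\ge i\},\qquad N_i=P_{E_i}(T_i).$$

Then N_q = P_{βγ}(T_q). By Lemma 1, N_m = T_m, and N_{i−1} = P_{E_i}(T_{i−1}) for i > q. For i ≤ t_β, the surface Σ_β is a component of Σ cut along E_i. This is where we use (I) or (II).

Go from T_{t_α} to T_m in four stages.

1. Follow P_α(T_i) for t_α ≤ i ≤ q. By Claim 2, this ends at P_{αγ}(T_q).
2. Follow P_{αγ}(T_i) on τ ∪ Σ_β for q ≤ i ≤ t_β, leaving the rest of Σ fixed. By Lemma 1, P_{αγ}(T_{t_β}) = P_{αβγ}(T_{t_β}). So the result contains τ, agrees with N_{t_β} on Σ_β, and agrees with P_{αβγ}(T_q) elsewhere.
3. Use at most one flip to reach N_q outside Σ_β. This is possible by Claim 3.
4. Follow N_i outside Σ_β for q ≤ i ≤ t_β, leaving Σ_β fixed. This reaches N_{t_β}. Then follow N_i on all of Σ until i = m.

### Counting flips

Each original flip i, for t_α < i ≤ m, contributes at most one flip to stages 1, 2 and 4 together. For i ≤ q this is Claim 1. In stages 2 and 4 all the maps of the rule that are used are constant, so flip i contributes at most once to each stage.

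Suppose it contributes to both, so that q < i ≤ t_β. Its quadrilateral then survives in an {α,γ}-region R over τ ∪ Σ_β, and in an E_i-region R′ that is not over Σ_β. By Lemma 2(3) these regions overlap. They therefore share a lift of τ, which we may take to be Δ.

Now ρ_R is constant on A ∪ {b} ∪ C, and ρ_{R′} is constant on B ∪ {c}. The only other point of V is a. So the quadrilateral has at most three vertices, a contradiction.

At least two original flips contribute nothing. One is a flip in (t_α,q] that removes α, by Lemma 2(2). The other depends on y.

- If y ∈ C, then xy crosses γ, so γ ∉ T_q. Some flip i ∈ (q,t_γ] creates γ. Since γ ∈ E_i, Lemma 2(2) shows that it contributes to neither stage 2 nor stage 4.
- If y = b, then z ∈ B. Flip q removes bz, which crosses β and so is not a lift of α. Its quadrilateral abxz does not survive in the {α}-region containing Δ, where x is sent to b. No two of its vertices lie beyond the same wall of that region. By Lemma 2(3), it survives in no other region.

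The new path thus has length at most (m − t_α) − 2 + 1. This contradicts the assumption that (T_i) is a geodesic. ∎

### Proof of Corollary D

Suppose a triangle τ has no separating or boundary side. Then its sides are distinct and its complement is connected. So the fundamental group of Σ minus its punctures surjects onto that of a theta graph, which is free of rank two. For the listed surfaces this group is cyclic. Hence Theorem C applies to every triangle.

Now suppose the sides and both diagonals e, e′ of a flip quadrilateral appear, with e appearing first. All four of its triangles appear. Each side of the quadrilateral is therefore present at some time together with e, and at a later time together with e′. By Lemma 3, all the sides are present when e is removed. That flip replaces e by e′. ∎

## 5. Proof of Theorem E

Let n be the rank, and take U as the initial cluster. For a subset S of a cluster, let cone(S) ⊂ ℝⁿ be the cone spanned by the g-vectors of S. The g-vectors e_u, for u ∈ U, form the standard basis. For F ⊂ U, let ℝ^F be the span of the e_u with u ∈ F, and let e_F be their sum.

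We use three published facts.

- **(G1)** The g-vectors of a cluster form a basis, and cone(S) ∩ cone(T) = cone(S ∩ T) for any clusters S and T [GHKK].
- **(G2)** Seeds are determined by their clusters, and the seeds containing a given set of variables form a connected subgraph [CL, Proposition 3 and Theorem 10]. In particular, two clusters are adjacent exactly when they share n−1 variables.
- **(G3)** For every F ⊂ U and every cluster T, there is a unique cluster P_F(T) ⊃ F with cone(T) ⊂ cone(P_F(T)) + ℝ^F. This is the "enough g-pairs" theorem [CL, Theorems 8 and 9], in the form stated in [CGY, Section 3.3].

Clearly P_∅(T) = T and P_U(T) = U. By (G3), every w ∈ cone(T) satisfies

$$w+\lambda e_F\in\operatorname{cone}(P_F(T))\quad\text{for all large }\lambda.\tag{†}$$

First, let u ∈ T ∩ U. By (†) and (G1), the vector e_u + λe_F lies in cone(P_F(T) ∩ U) for large λ. Hence u ∈ P_F(T), and uniqueness in (G3) gives P_{F∪\{u\}}(T) = P_F(T). So the second statement of Lemma 1 holds for clusters.

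Next, let T and T′ be adjacent, and let Π be the hyperplane spanned by cone(T ∩ T′). Put S = P_F(T) and S′ = P_F(T′). Since F ⊂ S ∩ S′, (†) and (G1) give

$$\Pi+\mathbb R^F\subset\operatorname{span}\operatorname{cone}(S\cap S').$$

By (G2), S and S′ are equal or adjacent. They are equal unless ℝ^F ⊂ Π. A hyperplane cannot contain both ℝ^F and ℝ^{U∖F}, so (∗) holds.

The proof of Theorem A(a) uses only these properties, so it applies unchanged. ∎
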